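\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exam}[thm]{Example}
\newtheorem{step}{Step}
\newtheorem{stepb}{Step}

\newcommand{\mld}{\operatorname{mld}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\dv}{\operatorname{div}}

\title{Termination of flips on non-projective spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the minimal model program for klt pairs on proper algebraic spaces whose log canonical divisor or boundary is big. In every dimension, we prove that the program terminates if each step has a projective center or has fibers of dimension at most three. The spaces themselves need not be projective. For pairs of log general type of dimension at most seven, no condition on the steps is needed. The main new tool is a homological obstruction that replaces the ample divisor in Shokurov's termination argument.
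\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{sec1}

The ground field is $\mathbb{C}$.

A flipping contraction produces a pair $\langle Z,\Delta_Z\rangle$ whose log canonical divisor is not $\mathbb{R}$-Cartier, and the flip is the small lc modification of this pair. Hashizume \cite{has-class} constructed small lc modifications for all pseudo-lc pairs. They are unique and local on $Z$, so flips exist without any global projectivity. In particular, we can flip on algebraic spaces, and we can flip one connected component of a flipping locus at a time. The second operation may destroy projectivity (Example \ref{exam}).

It is natural to ask whether such a process stops. Consider first a projective klt pair $(X,\Delta)$ such that $K_X+\Delta$ or $\Delta$ is big. Termination with scaling was proved in \cite{bchm}. Han, Qi and Zhuang \cite{hqz} bounded the Cartier indices along an arbitrary minimal model program (MMP, for short), and Han, Liu and Zhuang \cite{hlz} proved termination for pairs of general type in dimension at most five. Recently, Hashizume \cite{has-term} proved that every MMP of such a pair terminates, in all dimensions. His proof uses extremal rays and the finiteness of projective models.

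There is also a more local approach. Shokurov \cite{shokurov} showed that termination follows from the ascending chain condition (ACC) and the lower semicontinuity of minimal log discrepancies. The latter is now a theorem of Landi \cite{landi}. But Shokurov's argument also uses projectivity. It counts classes of algebraic cycles, and it needs an ample divisor to see that a subvariety removed by a flip has a nonzero class. On a proper algebraic space, a subvariety can be homologous to zero.

In this paper we show that the ample divisor is needed only on the \emph{center} of a step, that is, on the image of the exceptional locus. In many cases it is not needed at all. We call a step of the MMP \emph{admissible} if its center is projective or all fibers of its contraction have dimension at most three (Definition \ref{defnstep}). For example, a step whose center has dimension at most one is admissible. Our main result is as follows.

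\begin{thm}[= Theorem \ref{thmbig}]\label{thm1.1}
Let $(X,\Delta)$ be a klt pair on a proper algebraic space such that $K_X+\Delta$ or $\Delta$ is big. Then every sequence of admissible steps of the MMP starting from $(X,\Delta)$ terminates.

If $\dim X\leq 6$, or if $\dim X=7$ and $K_X+\Delta$ is big, then every sequence of steps of the MMP starting from $(X,\Delta)$ terminates.
\end{thm}

By Artin's theorem \cite{artin}, this is equally a statement on compact Moishezon varieties. We assume neither $\mathbb{Q}$-factoriality nor extremality of the contractions, and the boundary may have real coefficients.

Theorem \ref{thm1.1} is deduced from the following description of infinite sequences, which has no bigness assumption.

\begin{thm}[= Theorem \ref{thmacc}]\label{thm1.2}
Let $(X_0,\Delta_0)\dashrightarrow (X_1,\Delta_1)\dashrightarrow\cdots$ be an infinite sequence of steps of the MMP of klt pairs on proper algebraic spaces. Suppose that the minimal log discrepancies of these pairs form a set satisfying the ACC. Then
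\begin{itemize}
\item infinitely many of the steps are not admissible,
\item $\dim X_0\geq 7$, and
\item $\dim X_0\geq 8$ if $K_{X_0}+\Delta_0$ is $\mathbb{R}$-linearly equivalent to an effective divisor.
\end{itemize}
\end{thm}

The new ingredient is Lemma \ref{lemkey}. Suppose that a birational modification removes a subvariety $V$ and inserts only subvarieties of smaller dimension. If $V$ bounds a chain, we cut the chain by a power of a line bundle which is defined on both sides, and we compute its boundary from each side. It follows that the image of $V$ bounds a chain \emph{inside the center}. Together with a dimension estimate, this gives the restrictions in Theorem \ref{thm1.2}.

The other parts of the proof adapt known arguments. The choice of strata in Section \ref{sec4} is Shokurov's. Lemma \ref{lemdim} is a form of \cite[Lemma 5-1-17]{kmm}. The bound for local volumes in Section \ref{sec5} follows the idea of \cite{hqz}. When all the spaces are projective, Theorem \ref{thm1.1} is not new: see \cite{has-term}, where the length of the MMP is even bounded, or combine \cite{shokurov}, \cite{landi} and \cite{hqz}.

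Our results fall short of the termination conjecture. We prove no new case of it for projective varieties. We also do not know whether admissibility can be removed from Theorem \ref{thm1.1} in higher dimensions.

Section \ref{sec2} contains definitions and the results that we quote. In Section \ref{sec3} we study cycles removed by a birational modification. Theorem \ref{thm1.2} is proved in Section \ref{sec4}, and Theorem \ref{thm1.1} in Section \ref{sec5}.

\section{Preliminaries}\label{sec2}

\subsection{Definitions}

\subsubsection*{Spaces and divisors}
Algebraic spaces are reduced, separated and of finite type over $\mathbb{C}$. Normal spaces are assumed to be irreducible. A \emph{subvariety} is an irreducible closed subspace. A proper algebraic space of dimension at most one is projective. Every irreducible proper algebraic space has a resolution which is a projective variety.

An $\mathbb{R}$-divisor $M$ on a normal proper space $X$ of dimension $n$ is \emph{big} if
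$$\vol(M):=\limsup_{m\to\infty}\frac{\dim H^0(X,\mathcal{O}_X(\lfloor mM\rfloor))}{m^n/n!}>0.$$
Here $M$ need not be $\mathbb{R}$-Cartier.

\subsubsection*{Singularities of pairs}
A \emph{pair} $(X,\Delta)$ is a normal algebraic space $X$ with an effective $\mathbb{R}$-divisor $\Delta$ such that $K_X+\Delta$ is $\mathbb{R}$-Cartier. For a prime divisor $P$ over $X$, we denote the log discrepancy by $A(P,X,\Delta)$. The pair is \emph{klt} if all log discrepancies are positive. For a klt pair and a subvariety $V\subsetneq X$, the \emph{minimal log discrepancy} is
$$\mld(V,X,\Delta)=\min\{A(P,X,\Delta)\mid \text{the center of $P$ on $X$ is $V$}\}.$$
The minimum is attained, as one sees on a log resolution. We put $\mld(X,X,\Delta)=0$. These notions are local in the \'etale topology.

\subsubsection*{Homology}
We write $H_j(X)$ for the Borel--Moore homology with rational coefficients of the analytic space associated with $X$ (see \cite[Section 19.1]{fulton}). If $X$ is proper, this is the usual homology, and it has finite dimension. A subvariety $V$ of dimension $d$ has a class $[V]\in H_{2d}(X)$. For a closed subspace $E\subset X$ with complement $U$, there is an exact sequence
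\begin{equation}\label{eqles}
H_{j+1}(U)\overset{\partial}{\longrightarrow}H_j(E)\longrightarrow H_j(X)\longrightarrow H_j(U).
\end{equation}
It is compatible with proper pushforward and with cap product by the first Chern class of a line bundle on $X$.

\begin{defn}[Steps of the MMP]\label{defnstep}
A \emph{step of the MMP} $(X,\Delta)\dashrightarrow(X^+,\Delta^+)$ is a diagram
$$X\overset{f}{\longrightarrow}Z\overset{f^+}{\longleftarrow}X^+$$
of birational morphisms of normal proper algebraic spaces such that
\begin{itemize}
\item $f$ is not an isomorphism and $f^+$ is small,
\item $\Delta^+$ is the birational transform of $\Delta$, and
\item $-(K_X+\Delta)$ is $f$-ample, and $K_{X^+}+\Delta^+$ is $\mathbb{R}$-Cartier and $f^+$-ample.
\end{itemize}
Flips and divisorial contractions are special cases. The \emph{center} of the step is $T=f({\rm Exc}(f))$. The step is \emph{admissible} if $T$ is projective or every fiber of $f$ has dimension at most three.
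\end{defn}

\begin{exam}\label{exam}
We use a construction of Kawamata \cite{kawamata}. Take a smooth projective fourfold of general type. Choose a smooth connected curve and a smooth connected surface in it whose scheme-theoretic intersection consists of $r\geq2$ reduced points. Let $X$ be obtained by blowing up the curve and then the birational transform of the surface. Over the $r$ points there are disjoint planes $\Pi_1,\dots,\Pi_r\subset X$ with normal bundle $\mathcal{O}(-1)^{\oplus2}$, and lines $\ell_j\subset\Pi_j$ are numerically equivalent to each other.

Let $X\dashrightarrow X^+$ be the flip of $\Pi_1$ alone, and let $\ell^+$ be the flipped curve. The center is a point, so the step is admissible. The cycle $\ell^++\ell_2$ is numerically trivial, so $X^+$ is not projective.
\end{exam}

\begin{lem}\label{lemstep}
With the notation of Definition \ref{defnstep}, put $E=f^{-1}(T)$ and $E^+=(f^+)^{-1}(T)$.
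\begin{enumerate}
\item We have $E={\rm Exc}(f)$, and both $f$ and $f^+$ are isomorphisms over $Z\setminus T$.
\item For every prime divisor $P$ over $X$ we have $A(P,X,\Delta)\leq A(P,X^+,\Delta^+)$. The inequality is strict if the center of $P$ on $Z$ is contained in $T$.
\item There are line bundles $\mathcal{L}$ on $X$ and $\mathcal{L}^+$ on $X^+$, isomorphic over $Z\setminus T$, such that $\mathcal{L}^{-1}$ is $f$-ample and $\mathcal{L}^+$ is $f^+$-ample.
\end{enumerate}
\end{lem}

\begin{proof}
The assertions on $f$ in (1) follow from Zariski's main theorem. Hence $K_Z+f_*\Delta$ is $\mathbb{R}$-Cartier on $Z\setminus T$. Since $f^+$ is small, the $f^+$-ample divisor $K_{X^+}+\Delta^+$ is its pullback over this open set. So $f^+$ is an isomorphism there.

Assertion (2) is \'etale local on $Z$, and it is the usual consequence of the negativity lemma (see \cite[Lemmas 3.38 and 3.39]{km}).

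For (3), consider the $\mathbb{R}$-divisors supported on ${\rm Supp}(K_X+\Delta)$ which are $\mathbb{R}$-Cartier and have $\mathbb{R}$-Cartier birational transform on $X^+$. They form a vector space defined over $\mathbb{Q}$. Relative ampleness is an open condition on it. So we can use a sufficiently divisible multiple of a rational point near $K_X+\Delta$.
\end{proof}

\subsection{Results on log discrepancies}

The first two theorems are stated for varieties in the references. They hold for algebraic spaces because they are \'etale local.

\begin{thm}[{\cite[Section 2]{ambro}}]\label{thmambro}
Let $(X,\Delta)$ be a klt pair. Then $\mld(\,\cdot\,,X,\Delta)$ takes only finitely many values. For any subvariety $V$ and a general closed point $x\in V$, we have
$$\mld(x,X,\Delta)=\mld(V,X,\Delta)+\dim V.$$
\end{thm}

\begin{thm}[{\cite[Theorem 1.1]{landi}}]\label{thmlsc}
Let $(X,\Delta)$ be a klt pair. Then the function $x\mapsto\mld(x,X,\Delta)$ on the set of closed points is lower semicontinuous in the Zariski topology.
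\end{thm}

The function in Theorem \ref{thmlsc} equals $\dim X$ on a dense open set. So the two theorems show that $\mld(V,X,\Delta)\leq\dim X$ for every $V$.

Let $y$ be a closed point of an $n$-dimensional variety $Y$ such that $(Y,0)$ is klt. For a prime divisor $Q$ over $Y$ with center $y$, we put
$$\vol(Q)=\lim_{t\to\infty}\frac{\dim\mathcal{O}_{Y,y}/\{h\mid\ord_Q(h)>t\}}{t^n/n!}.$$
The \emph{local volume} $\widehat{\vol}(y,Y)$ equals the infimum of $A(Q,Y,0)^n\vol(Q)$ over all such $Q$ (see \cite{lx}).

\begin{thm}[{\cite[Corollary 1.4]{xz}}]\label{thmindex}
The Cartier index at $y$ of any $\mathbb{Q}$-Cartier Weil divisor on $Y$ is at most $n^n/\widehat{\vol}(y,Y)$.
\end{thm}

\begin{thm}[{\cite[Theorem 5.6]{hls}}]\label{thmpolytope}
Fix $n$ and a finite set $I\subset[0,1]$. Then there are positive real numbers $r_1,\dots,r_s$ with $\sum r_j=1$ and a positive integer $\ell$ with the following property. If $(Y,\Gamma)$ is an lc pair on an $n$-dimensional variety and the coefficients of $\Gamma$ belong to $I$, then $\Gamma=\sum r_j\Gamma^{(j)}$, where each $(Y,\Gamma^{(j)})$ is lc and each $\ell\Gamma^{(j)}$ is a Weil divisor.
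\end{thm}

\section{Cycles removed by a birational modification}\label{sec3}

In this section there is no assumption on singularities other than normality. We fix the following data:
\begin{itemize}
\item birational morphisms $g\colon Y\to S$ and $g^+\colon Y^+\to S$ of normal proper algebraic spaces of dimension $m$,
\item a nonempty closed subspace $R\subsetneq S$ such that $g$ and $g^+$ are isomorphisms over $U=S\setminus R$, and
\item line bundles $\mathcal{M}$ on $Y$ and $\mathcal{M}^+$ on $Y^+$, isomorphic over $U$, such that $\mathcal{M}^{-1}$ is $g$-ample and $\mathcal{M}^+$ is $g^+$-ample.
\end{itemize}
We put $G=g^{-1}(R)$ and $G^+=(g^+)^{-1}(R)$, and we regard $U$ as an open subset of $Y$ and of $Y^+$.

\begin{lem}\label{lemkey}
Let $V\subset G$ be a subvariety with $\dim V>\dim G^+$, and put $F=g(V)$. If $[V]=0$ in $H_*(Y)$, then $[F]=0$ in $H_*(R)$.
\end{lem}

\begin{proof}
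Put $d=\dim V$, $e=\dim F$ and $k=d-e$. The three compactifications $Y$, $Y^+$ and $S$ of $U$ give boundary maps
$$\partial\colon H_{j+1}(U)\to H_j(G),\quad \partial^+\colon H_{j+1}(U)\to H_j(G^+),\quad \partial_S\colon H_{j+1}(U)\to H_j(R).$$
Since $g$ and $g^+$ are proper, we have $g_*\partial=\partial_S=g^+_*\partial^+$.

By \eqref{eqles}, there is $\gamma\in H_{2d+1}(U)$ with $\partial\gamma=[V]$. Since $\dim G^+<d$, we have $H_{2d}(G^+)=0$, and so $\partial^+\gamma=0$. The two line bundles agree on $U$, and we set
$$\delta=c_1(\mathcal{M}|_U)^k\cap\gamma=c_1(\mathcal{M}^+|_U)^k\cap\gamma\in H_{2e+1}(U).$$
We compute $\partial_S\delta$ in two ways. From $Y^+$ we obtain
$$\partial_S\delta=g^+_*\bigl(c_1(\mathcal{M}^+)^k\cap\partial^+\gamma\bigr)=0.$$
From $Y$ we obtain
$$\partial_S\delta=g_*\bigl(c_1(\mathcal{M})^k\cap[V]\bigr)=(\mathcal{M}^k\cdot V_z)\,[F],$$
where $V_z$ is a general fiber of $V\to F$. The line bundle $\mathcal{M}^{-1}$ is ample on the $k$-dimensional space $V_z$, so $(\mathcal{M}^k\cdot V_z)\neq0$. Therefore $[F]=0$ in $H_{2e}(R)$.
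\end{proof}

\begin{lem}[{cf.~\cite[Lemma 5-1-17]{kmm}}]\label{lemdim}
Let $F'$ be an irreducible component of $R$. Let $p$ and $q$ be the dimensions of the fibers of $g$ and $g^+$ over the generic point of $F'$. If $(p,q)\neq(0,0)$, then
$$p+q\geq m-\dim F'-1.$$
\end{lem}

\begin{proof}
Put $c=m-\dim F'$. We pass to an \'etale chart of $S$ and localize at a point over the generic point of $F'$. Then $S$ is a local scheme of dimension $c$, and $U$ is its punctured spectrum. Exchanging $Y$ and $Y^+$ and inverting the line bundles if necessary, we may assume $p\geq1$. If $p=c-1$, there is nothing to prove. So we may assume that the closed fiber $\Phi$ of $g$ has codimension at least two in $Y$.

The closed fiber of $g^+$ has dimension $q$, and the residue field is infinite. Hence, for some $N>0$, there are $q+1$ sections of $(\mathcal{M}^+)^{N}$ without common zeros on $Y^+$. We restrict them to $U$. By normality, they extend to sections of $\mathcal{M}^N$ on $Y$. Let $B\subset\Phi$ be the common zero locus of the extensions.

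Since $\mathcal{M}^{-1}$ is ample on $\Phi$, every section of $\mathcal{M}^N$ vanishes on each positive-dimensional component of $\Phi$. So $B$ is not empty. By Krull's theorem, its codimension is at most $q+1$. On the other hand, $B\subset\Phi$ shows that its codimension is at least $c-p$. Thus $c-p\leq q+1$.
\end{proof}

\begin{lem}\label{lemdivisor}
If $V\subset Y$ is a $g$-exceptional prime divisor, then $[V]\neq0$ in $H_{2m-2}(Y)$.
\end{lem}

\begin{proof}
Let $\mu\colon\widetilde Y\to Y$ be a resolution, and let $\widetilde V$ be the birational transform of $V$. Suppose $[V]=0$. Then $[\widetilde V]$ restricts to zero on the complement of ${\rm Exc}(\mu)$. The group $H_{2m-2}({\rm Exc}(\mu))$ is spanned by the classes of $\mu$-exceptional prime divisors. So \eqref{eqles} gives a $\mu$-exceptional $\mathbb{Q}$-divisor $D$ such that $\widetilde V-D$ is homologous to zero. This divisor is numerically trivial and exceptional over $S$. By the negativity lemma it is zero, which is impossible since $\widetilde V$ is not $\mu$-exceptional.
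\end{proof}

\begin{thm}\label{thmcycle}
Suppose that $d:=\dim G>\dim G^+$ and that every $d$-dimensional component of $G$ has zero class in $H_{2d}(Y)$. Then
\begin{enumerate}
\item $R$ is not projective,
\item $g$ has a fiber of dimension at least four, and
\item $m\geq7$.
\end{enumerate}
\end{thm}

\begin{proof}
Since $g^+$ is surjective, we have $\dim R\leq d-1\leq m-2$. Let $R'\subset R$ be the set of points over which $g$ or $g^+$ is not an isomorphism. Every $d$-dimensional component of $G$ is contracted by $g$, so it lies over $R'$. Since $S$ is normal and $R$ has codimension at least two, the isomorphism between $\mathcal{M}$ and $\mathcal{M}^+$ extends over $S\setminus R'$. Moreover, if $R'$ is not projective, neither is $R$. So we may replace $R$ with $R'$. Then, by Zariski's main theorem, Lemma \ref{lemdim} applies to every component of $R$.

Choose a $d$-dimensional component $V$ of $G$ such that $F=g(V)$ has the largest possible dimension, and put $e=\dim F$. By Lemma \ref{lemkey}, we have $[F]=0$ in $H_{2e}(R)$. A subvariety of a projective scheme has positive degree, so (1) holds.

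Since $R$ is compact, a point has nonzero class in $H_0(R)$. Thus $e\geq1$. An irreducible component of $R$ also has nonzero class, as we see by restricting to a smooth open subset of $R$ contained in it. Hence $F$ is strictly contained in a component $F'$ of $R$. Putting $e'=\dim F'$, we have
\begin{equation}\label{eqe}
e'\geq e+1\geq2.
\end{equation}

Let $p$ and $q$ be the fiber dimensions over the generic point of $F'$, as in Lemma \ref{lemdim}. By the choice of $V$, no $d$-dimensional component of $G$ dominates $F'$. Therefore $p+e'\leq d-1$. We also have $q+e'\leq\dim G^+\leq d-1$. Lemma \ref{lemdim} now gives $m-e'-1\leq2(d-1-e')$, that is,
$$m+e'\leq2d-1.$$
By Lemma \ref{lemdivisor}, $V$ is not a divisor, so $m\geq d+2$. It follows that $d\geq e'+3$. By \eqref{eqe}, the fibers of $V\to F$ have dimension at least $d-e\geq4$, and $m\geq e'+5\geq7$.
\end{proof}

\section{Infinite sequences of steps}\label{sec4}

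\begin{thm}\label{thmacc}
Let $(X_0,\Delta_0)\dashrightarrow (X_1,\Delta_1)\dashrightarrow\cdots$ be an infinite sequence of steps of the MMP of klt pairs on proper algebraic spaces. Suppose that the set
$$\Sigma=\{\mld(V,X_i,\Delta_i)\mid i\geq0,\ V\text{ is a subvariety of }X_i\}$$
satisfies the ACC. Then
\begin{enumerate}
\item infinitely many of the steps are not admissible,
\item $\dim X_0\geq7$, and
\item $\dim X_0\geq8$ if $K_{X_0}+\Delta_0\sim_{\mathbb{R}}D_0$ for some $D_0\geq0$.
\end{enumerate}
\end{thm}

\begin{proof}
We write the $i$-th step as $f_i\colon X_i\to Z_i$ and $f_i^+\colon X_{i+1}\to Z_i$. Let $T_i$ be its center, and let $E_i\subset X_i$ and $E_i^+\subset X_{i+1}$ be the inverse images of $T_i$. We abbreviate $A(\,\cdot\,,X_i,\Delta_i)$ and $\mld(\,\cdot\,,X_i,\Delta_i)$ to $A_i$ and $\mld_i$. The first two steps of the proof follow \cite{shokurov}.

\begin{step}
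Let $a_i$ be the minimum of $\mld_i(V)$ over the subvarieties $V\subset E_i$. We show that, after discarding finitely many steps, there is $a$ such that $a_i\geq a$ for all $i$, with equality for infinitely many $i$.

Fix $i$. Suppose that $j>i$ satisfies $a_j<a_l$ for all $i\leq l<j$. Let $P$ be a prime divisor with center $V\subset E_j$ and $A_j(P)=a_j$. For $i\leq l<j$, we have $A_l(P)\leq a_j<a_l$, so the center of $P$ on $X_l$ is not contained in $E_l$. Hence $X_j\dashrightarrow X_i$ is an isomorphism near the generic point of $V$, and $a_j$ is a value of $\mld_i$. By Theorem \ref{thmambro}, there are only finitely many such values. So the minimum $b_i=\min_{j\geq i}a_j$ exists.

The sequence $\{b_i\}$ is non-decreasing and lies in $\Sigma$. By the ACC it is eventually constant, and we take $a$ to be its final value.
\end{step}

\begin{step}
We construct closed subspaces from which the steps remove cycles.

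There is an integer $d$ such that, for all $i$ in an infinite set $J$, we can choose a $d$-dimensional subvariety $V_i\subset E_i$ with $\mld_i(V_i)=a$. By Theorem \ref{thmlsc}, the closed points $x\in X_i$ with $\mld_i(x)\leq a+d$ are the closed points of a closed subspace $W_i\subset X_i$. By Theorem \ref{thmambro}, a subvariety $V\subset X_i$ is contained in $W_i$ if and only if
$$\mld_i(V)+\dim V\leq a+d.$$
In particular, $V_i\subset W_i$ for $i\in J$. The $i$-th step identifies $W_i\setminus E_i$ with $W_{i+1}\setminus E_i^+$.

Every subvariety $V\subset E_i$ satisfies $\mld_i(V)\geq a$. By Lemma \ref{lemstep} (2), every subvariety $V^+\subset E_i^+$ satisfies $\mld_{i+1}(V^+)>a$. Therefore, for all $i$,
\begin{equation}\label{eqdim}
\dim(W_i\cap E_i)\leq d\qquad\text{and}\qquad\dim(W_{i+1}\cap E_i^+)<d.
\end{equation}
\end{step}

\begin{step}
We replace $W_i$ with normal irreducible spaces.

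Fix $i\in J$. Applying the second inequality of \eqref{eqdim} repeatedly, we see that $V_i$ has a birational transform in $W_l$ for each $l<i$, and that this transform is not contained in $E_l$. Let $V_i^0\subset W_0$ be the transform on $X_0$. Then $X_0\dashrightarrow X_i$ is an isomorphism near the generic point of $V_i^0$.

The subvarieties $V_i^0$ are distinct. Indeed, if $l<i$ belong to $J$, then $V_l$ is contained in $E_l$ and the transform of $V_i$ is not. So some irreducible component $N_0$ of the Zariski closure of $\bigcup_{i\in J}V_i^0$ contains infinitely many of them. Shrinking $J$, we may assume that it contains all of them. Then $m:=\dim N_0>d$.

By \eqref{eqdim} and induction, $N_0$ has a birational transform $N_i\subset W_i$ for every $i$, and $N_i\not\subset E_i$. Moreover, $V_i\subset N_i$ for $i\in J$. Let $Y_i$ be the normalization of $N_i$, and let $S_i$ be the normalization of $f_i(N_i)=f_i^+(N_{i+1})$. We obtain birational morphisms
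$$Y_i\overset{g_i}{\longrightarrow}S_i\overset{g_i^+}{\longleftarrow}Y_{i+1}.$$
Let $R_i\subset S_i$, $G_i\subset Y_i$ and $G_i^+\subset Y_{i+1}$ be the inverse images of $T_i$. Both morphisms are isomorphisms over $U_i=S_i\setminus R_i$. By \eqref{eqdim}, we have $\dim G_i^+<d$ for all $i$, and $\dim G_i=d$ for $i\in J$. Pulling back the line bundles of Lemma \ref{lemstep} (3), we see that for $i\in J$ we are in the setting of Section \ref{sec3}.
\end{step}

\begin{step}
We count classes of $d$-dimensional cycles.

Let $C_i\subset H_{2d}(Y_i)$ be the subspace spanned by the classes of $d$-dimensional subvarieties. The images of $C_i$ and $C_{i+1}$ in $H_{2d}(U_i)$ coincide, because both are spanned by the classes of $d$-dimensional subvarieties of $U_i$. Since $H_{2d}(G_i^+)=0$, the map $C_{i+1}\to H_{2d}(U_i)$ is injective by \eqref{eqles}. Thus we have a surjection
$$C_i\longrightarrow C_{i+1}$$
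which sends the class of each $d$-dimensional component of $G_i$ to zero.

The space $C_0$ has finite dimension, so these surjections are isomorphisms for $i\gg0$. Hence, for all large $i\in J$, every $d$-dimensional component of $G_i$ has zero class in $H_{2d}(Y_i)$. We apply Theorem \ref{thmcycle} to such an $i$.

The space $R_i$ is not projective and it is finite over $T_i$, so $T_i$ is not projective. The morphism $g_i$ has a fiber of dimension at least four and $Y_i$ is finite over $X_i$, so $f_i$ also has such a fiber. This proves (1). We have $\dim X_0\geq m\geq7$, which proves (2).

Finally, let $D_0$ be as in (3), and let $D_i$ be its birational transform on $X_i$. The locus $E_i$ is covered by curves on which $D_i$ is negative. So $V_i\subset{\rm Supp}\,D_i$, and hence $V_i^0\subset{\rm Supp}\,D_0$. It follows that $N_0\subset{\rm Supp}\,D_0$. Thus $\dim X_0\geq m+1\geq8$, which proves (3).\qedhere
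\end{step}
\end{proof}

\begin{cor}\label{corindex}
Let $(X_0,\Delta_0)\dashrightarrow (X_1,\Delta_1)\dashrightarrow\cdots$ be a sequence of steps of the MMP of klt pairs on proper algebraic spaces of dimension $n$. Suppose that all steps are admissible or that $n\leq6$. Then the sequence terminates in each of the following cases:
\begin{enumerate}
\item there is a positive integer $r$ such that $r(K_{X_i}+\Delta_i)$ is Cartier for all $i$;
\item the ACC conjecture for minimal log discrepancies holds for pairs on $n$-dimensional varieties with coefficients in a fixed finite set.
\end{enumerate}
\end{cor}

\begin{proof}
In case (1), the set $\Sigma$ of Theorem \ref{thmacc} is contained in $\frac1r\mathbb{Z}\cap[0,n]$. In case (2), it satisfies the ACC because minimal log discrepancies can be computed on \'etale charts.
\end{proof}

\section{Pairs with big log canonical divisor or big boundary}\label{sec5}

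We now verify the hypothesis of Theorem \ref{thmacc} under the bigness assumption. As in \cite{hqz}, we bound local volumes from below by using global sections. We work with a fixed space of rational functions and with \'etale local $\mathbb{Q}$-factorializations, so the spaces $X_i$ need not be projective.

\begin{prop}\label{propfinite}
Let $(X_0,\Delta_0)$ be a klt pair on a proper algebraic space such that $K_{X_0}+\Delta_0$ or $\Delta_0$ is big. Then there is a finite set which contains all minimal log discrepancies of all pairs $(X_i,\Delta_i)$ obtained from $(X_0,\Delta_0)$ by finitely many steps of the MMP.
\end{prop}

\begin{proof}
Put $n=\dim X_0$ and $A_i=A(\,\cdot\,,X_i,\Delta_i)$. We define all canonical divisors by one rational $n$-form. Set $M_i=K_{X_i}+\Delta_i$ if $K_{X_0}+\Delta_0$ is big, and set $M_i=\Delta_i$ otherwise. For a positive integer $m$, put
$$\mathcal{V}_m=H^0(X_0,\mathcal{O}_{X_0}(\lfloor mM_0\rfloor))\subset\mathbb{C}(X_0).$$
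The map $X_0\dashrightarrow X_i$ extracts no divisor. So every nonzero $\phi\in\mathcal{V}_m$ satisfies $\dv(\phi)+mM_i\geq0$ on $X_i$.

\begin{stepb}
We find $C\geq1$, depending only on the data on $X_0$, such that
\begin{equation}\label{eqorder}
\ord_P(\phi)\leq CmA_0(P)\qquad\text{and}\qquad\ord_P(K_{X_0}+\Delta_0)\leq CA_0(P)
\end{equation}
for every prime divisor $P$ over $X_0$, every $m$, and every nonzero $\phi\in\mathcal{V}_m$.

Choose an effective Weil divisor $B\geq M_0$, and put $\mathcal{I}=\mathcal{O}_{X_0}(-B)$. Take a log resolution $\mu\colon\widetilde X\to X_0$ of the pair such that $\widetilde X$ is a projective variety and $\mathcal{I}\cdot\mathcal{O}_{\widetilde X}=\mathcal{O}_{\widetilde X}(-N)$ for an effective divisor $N$. Since $\phi\,\mathcal{I}^m\subset\mathcal{O}_{X_0}$, we have $\dv(\phi)+mN\geq0$ on $\widetilde X$. Enlarging $N$, we may also assume $N\geq\mu^*(K_{X_0}+\Delta_0)$.

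Let $H$ be very ample on $\widetilde X$. An effective divisor $D$ on $\widetilde X$ has multiplicity at most $(D\cdot H^{n-1})$ at every point. On a smooth variety, the log canonical threshold at a point is at least the reciprocal of the multiplicity. Hence
$$\ord_P(D)\leq(D\cdot H^{n-1})\,A(P,\widetilde X,0).$$
Write $K_{\widetilde X}+\widetilde\Delta=\mu^*(K_{X_0}+\Delta_0)$, and choose $b\in[0,1)$ which bounds the coefficients of $\widetilde\Delta$ from above. Since $\widetilde\Delta$ has simple normal crossing support, we have $A_0(P)\geq(1-b)A(P,\widetilde X,0)$. Taking $D=\dv(\phi)+mN$ and $D=N$, we obtain \eqref{eqorder} with $C=\max\{1,(N\cdot H^{n-1})/(1-b)\}$.
\end{stepb}

\begin{stepb}
We transfer this estimate to charts of $X_i$.

Let $U\to X_i$ be an \'etale morphism from an affine variety, and let $Y\to U$ be a small $\mathbb{Q}$-factorialization (\cite[Corollary 1.4.3]{bchm}). Let $\Delta_Y$ and $M_Y$ be the divisors on $Y$ induced by $\Delta_i$ and $M_i$. Then $K_Y+\Delta_Y$ is the pullback of $K_{X_i}+\Delta_i$, and $(Y,0)$ is klt.

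Let $Q$ be a prime divisor over $Y$. The restriction of $\ord_Q$ to $\mathbb{C}(X_i)$ is $\ord_P$ for a prime divisor $P$ over $X_i$. By Lemma \ref{lemstep} (2),
$$A_0(P)\leq A_i(P)=A(Q,Y,\Delta_Y)\leq A(Q,Y,0).$$
We claim that $\ord_Q(M_Y)\leq C\,A(Q,Y,0)$. If $M_Y=\Delta_Y$, this holds because $\ord_Q(\Delta_Y)=A(Q,Y,0)-A(Q,Y,\Delta_Y)$. If $M_Y=K_Y+\Delta_Y$, it follows from \eqref{eqorder} and the equality
$$\ord_Q(M_Y)=\ord_P(K_{X_0}+\Delta_0)-(A_i(P)-A_0(P)).$$
Together with \eqref{eqorder}, the claim shows that every nonzero $\phi\in\mathcal{V}_m$ satisfies
\begin{equation}\label{eqchart}
\ord_Q(\dv(\phi)+mM_Y)\leq2Cm\,A(Q,Y,0).
\end{equation}
\end{stepb}

\begin{stepb}
We bound the local volumes of $Y$ from below.

Suppose that the center of $Q$ is a closed point $y\in Y$. Near $y$ we can write $M_Y=\sum_k\lambda_k\dv(h_k)$ with real numbers $\lambda_k$ and nonzero $h_k\in\mathcal{O}_{Y,y}$. Put $u_m=\prod_kh_k^{\lceil m\lambda_k\rceil}$. For nonzero $\phi\in\mathcal{V}_m$, we have near $y$
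$$\dv(\phi u_m)=(\dv(\phi)+mM_Y)+\sum_k(\lceil m\lambda_k\rceil-m\lambda_k)\dv(h_k)\geq0.$$
So $\phi u_m\in\mathcal{O}_{Y,y}$. By \eqref{eqchart}, its order along $Q$ is at most
$$t_m:=2Cm\,A(Q,Y,0)+\sum_k\ord_Q(h_k).$$
Hence multiplication by $u_m$ embeds $\mathcal{V}_m$ into $\mathcal{O}_{Y,y}/\{h\mid\ord_Q(h)>t_m\}$. Letting $m\to\infty$, we obtain $\vol(M_0)\leq(2C)^nA(Q,Y,0)^n\vol(Q)$. Therefore
$$\widehat{\vol}(y,Y)\geq\frac{\vol(M_0)}{(2C)^n}>0.$$
The right hand side does not depend on $X_i$, $Y$ or $y$.
\end{stepb}

\begin{stepb}
By Theorem \ref{thmindex}, there is a positive integer $\ell_0$, independent of $X_i$ and $Y$, such that $\ell_0D$ is Cartier for every Weil divisor $D$ on $Y$.

We apply Theorem \ref{thmpolytope} to $(Y,\Delta_Y)$, where $I$ consists of $0$ and the coefficients of $\Delta_0$. We obtain $\Delta_Y=\sum r_j\Gamma^{(j)}$ such that each $(Y,\Gamma^{(j)})$ is lc and $\ell\ell_0(K_Y+\Gamma^{(j)})$ is Cartier. So all log discrepancies of $(Y,\Delta_Y)$ belong to
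$$\Lambda=\sum_{j=1}^s\frac{r_j}{\ell\ell_0}\,\mathbb{Z}_{\geq0}.$$
Since the charts $U$ cover $X_i$, the same holds for $(X_i,\Delta_i)$. Its minimal log discrepancies are at most $n$, so they belong to the finite set $\Lambda\cap[0,n]$.\qedhere
\end{stepb}
\end{proof}

\begin{thm}\label{thmbig}
Let $(X,\Delta)$ be a klt pair on a proper algebraic space such that $K_X+\Delta$ or $\Delta$ is big. Then every sequence of admissible steps of the MMP starting from $(X,\Delta)$ terminates.

If $\dim X\leq 6$, or if $\dim X=7$ and $K_X+\Delta$ is big, then every sequence of steps of the MMP starting from $(X,\Delta)$ terminates.
\end{thm}

\begin{proof}
Suppose that there is an infinite sequence of steps starting from $(X,\Delta)$. By Proposition \ref{propfinite}, the set $\Sigma$ of Theorem \ref{thmacc} is finite. So the sequence contains steps which are not admissible, and $\dim X\geq7$. If $K_X+\Delta$ is big, it is $\mathbb{R}$-linearly equivalent to an effective divisor, and then $\dim X\geq8$. Both assertions follow.
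\end{proof}

\end{document}
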